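\documentclass[leqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\begin{document}

\title[Dunkl--Schr\"odinger Lipschitz spaces: a short proof]
{A short proof of the heat semigroup characterization of
Dunkl--Schr\"odinger Lipschitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{primary: 42B35, 35J10; secondary: 47D06, 35K08}
\keywords{Dunkl Laplacian, Schr\"odinger semigroup, critical radius,
Zygmund condition.}

\begin{abstract}
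Let $\mathcal L=-\Delta_k+V$, where $\Delta_k$ is the Dunkl Laplacian and
$V\ge0$ satisfies a reverse H\"older inequality with exponent
$q>\max(1,\NN/2)$. Hejna-\L y\.zwa proved that for $0<\beta<2-\NN/q$,
$\beta\ne1$, the Lipschitz space of order $\beta$ defined by the heat
semigroup of $\mathcal L$ is a weighted Zygmund class. We give a short proof
which treats all $0<\beta\le 2-\NN/q$ at once, including $\beta=1$. The
perturbed and unperturbed semigroups are compared before they are
differentiated, while their difference still has a nonnegative kernel. The
reflection terms are handled by Taylor's formula and the potential by one
cutoff function. No symmetry of $V$ is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and earlier results}
For $0<\beta<2$, smoothness of order $\beta$ of a function on $\RN$ can be
measured by second differences:
\[
 [f]_{Z}=\sup_{\z\ne0}\frac{\|D_\z f\|_{L^\infty}}{\|\z\|^\beta},
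 \qquad D_\z f(\x)=f(\x+\z)+f(\x-\z)-2f(\x).
\]
By a theorem of Taibleson \cite{Taibleson}, a bounded $f$ has $[f]_Z<\infty$
exactly when $\|\partial_te^{t\Delta}f\|_{L^\infty}=O(t^{\beta/2-1})$.
De Le\'on-Contreras and Torrea \cite{DT} found the analogue for $-\Delta+V$
with $N\ge3$ and a reverse H\"older potential, by comparing its semigroup
with $e^{t\Delta}$. Dziuba\'nski and Hejna \cite{DHLip} treated bounded
functions and the Dunkl Laplacian $\Delta_k$.

The common generalization, to $\mathcal L=-\Delta_k+V$, is the main theorem
of Hejna-\L y\.zwa's paper \cite{HL}, which contains the only earlier proof
we know of. That proof has three parts. The case $V=0$ is settled separately
for $\beta<1$ and $\beta>1$, the second range being reduced to the first
through ordinary and Dunkl derivatives. The time derivatives of the two
semigroups are then compared by differentiating Duhamel's formula and
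splitting the integrals according to the reflection group and the critical
radius. The required bounds for time derivatives of the kernel come from the
Phragm\'en--Lindel\"of theorem. The purpose of this note is to replace each
part by a short real-variable argument.

The work closest to ours in method is a later paper of the same author
\cite{HL1}, on $-d^2/dx^2+V$ on the real line. It contains the reduction of
the difference of the two semigroups to the loss of mass $1-e^{-tL}1$
(\cite[proof of Lemma 3.10]{HL1}), which is our step \eqref{eq:reduction}.
There the loss of mass is estimated by the Feynman--Kac formula and the exit
time of Brownian motion from an interval, and the bounds for time derivatives
of the kernel are quoted. The theorems of \cite{HL1} do not cover the Dunkl
setting.

\subsection{Main results}
The Dunkl measure $dw$, its homogeneous dimension $\NN$, the orbit distance
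$d$, and the semigroups $H_t=e^{t\Delta_k}$ and $K_t=e^{-tL}$, with kernels
$h_t$ and $k_t$, are recalled in Section~\ref{sec:prelim}. A nonnegative
$V\in L^1_{\rm loc}(dw)$ belongs to ${\rm RH}^q(dw)$ if
\begin{equation}\label{eq:RH}
 \Big(\frac1{w(B)}\int_BV^q\,dw\Big)^{1/q}
 \le\frac{C_{\rm RH}}{w(B)}\int_BV\,dw
\end{equation}
for all Euclidean balls $B$. As in \cite[Section 3.1]{HL}, the zero potential
is excluded from this class. The critical radius $\rho=1/m$ is given by
\[
 \rho(\x)=\sup\{r>0:\Phi(\x,r)\le1\},\qquad
 \Phi(\x,r)=\frac{r^2}{w(B(\x,r))}\int_{B(\x,r)}V\,dw .
\]

\begin{definition}[\cite{HL}]
For $0<\beta<2$, the spaces $\Lambda^\beta_{\mathcal L,k}(\RN)$ and
$\widetilde\Lambda^{\beta/2}_{\mathcal L,k}(\RN)$ consist of the measurable
functions with $fm^\beta\in L^\infty$ for which, respectively,
\begin{align*}
 \|f\|_{\Lambda^\beta_{\mathcal L,k}}
 &=\|fm^\beta\|_{L^\infty}+[f]_Z<\infty,\\
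 \|f\|_{\widetilde\Lambda^{\beta/2}_{\mathcal L,k}}
 &=\|fm^\beta\|_{L^\infty}
   +\sup_{t>0}t^{1-\beta/2}\|\partial_tK_tf\|_{L^\infty}<\infty.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:main}
Let $V\in{\rm RH}^q(dw)$, $q>\max(1,\NN/2)$, and $0<\beta\le2-\NN/q$. Then
$\Lambda^\beta_{\mathcal L,k}(\RN)
=\widetilde\Lambda^{\beta/2}_{\mathcal L,k}(\RN)$ and
\[
 C^{-1}\|f\|_{\widetilde\Lambda^{\beta/2}_{\mathcal L,k}}
 \le\|f\|_{\Lambda^\beta_{\mathcal L,k}}
 \le C\|f\|_{\widetilde\Lambda^{\beta/2}_{\mathcal L,k}},
\]
where $C$ depends on $V$ only through $q$ and $C_{\rm RH}$.
\end{theorem}

For $\beta\notin\{1,2-\NN/q\}$ this is \cite[Theorem 1.3]{HL}. The exponent
$\beta=1$ is left open there. Our proof passes through the rates of
approximation
\[
 [f]_H=\sup_{t>0}t^{-\beta/2}\|H_tf-f\|_{L^\infty},\qquad
 [f]_K=\sup_{t>0}t^{-\beta/2}\|K_tf-f\|_{L^\infty}.
\]
The first step identifies each seminorm in the definition with one of these
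rates.

\begin{theorem}\label{thm:rates}
Let $0\le V\in L^1_{\rm loc}(dw)$, $0<\beta<2$, and
$(1+\|\cdot\|)^{-\beta}f\in L^\infty$. With constants independent of $f$ and
$V$,
\begin{enumerate}[\upshape(A)]
 \item $[f]_Z\sim[f]_H$;
 \item $\sup_{t>0}t^{1-\beta/2}\|\partial_tK_tf\|_{L^\infty}\sim[f]_K$.
\end{enumerate}
\end{theorem}

The arguments, mollification and a dyadic telescoping sum, are classical in
approximation theory (see \cite{BB}). They apply because $\Delta_kg$ is
bounded by the supremum of the ordinary Hessian of $g$. The second step
compares the two rates.

\begin{theorem}\label{thm:comparison}
Under the assumptions of Theorem~\ref{thm:main}, if $fm^\beta\in L^\infty$,
then
\[
 \|H_tf-K_tf\|_{L^\infty}\le Ct^{\beta/2}\|fm^\beta\|_{L^\infty},
 \qquad t>0.
\]
\end{theorem}

This takes the place of the stronger estimate for $\partial_t(H_t-K_t)f$ in
\cite[Theorem 1.8]{HL}, which we do not need. We bound the loss of mass by
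applying $\mathcal L$ to a cutoff function supported in one critical ball.
Only the values of $V$ on that ball enter, so the critical radii at different
points of an orbit never have to be compared. Neither Duhamel's formula nor a
stochastic process is used.

Part (B) of Theorem~\ref{thm:rates} requires one kernel estimate. Put
\[
 W_t(\x,\y)=w(B(\x,\sqrt t))^{1/2}\,w(B(\y,\sqrt t))^{1/2}.
\]

\begin{theorem}\label{thm:kernel}
Let $0\le V\in L^1_{\rm loc}(dw)$. There are $C,c>0$, independent of $V$,
such that
\[
 |\partial_tk_t(\x,\y)|\le\frac{C}{t\,W_t(\x,\y)}\,e^{-c\,d(\x,\y)^2/t},
 \qquad t>0,\quad \x,\y\in\RN.
\]
\end{theorem}

This is a form of the first-order case of \cite[Theorem 1.9]{HL}, and an
instance of the known principle that heat kernel bounds pass to time
derivatives \cite{Davies,Grigoryan}. We prove it by the Taylor expansion
behind Landau's inequality \cite{Landau}.

Section~\ref{sec:prelim} lists the facts that we quote. Beyond the
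construction of the semigroups, these are the volume growth
\eqref{eq:growth}, the Gaussian bound \eqref{eq:gauss} for the unperturbed
kernel, and the domination \eqref{eq:dom}. No result of \cite{HL} or
\cite{HL1} is assumed. Section~\ref{sec:radius} deals with the critical
radius. Theorem~\ref{thm:rates} is proved in Section~\ref{sec:rates},
Theorems~\ref{thm:comparison} and~\ref{thm:main} in
Section~\ref{sec:comparison}, and Theorem~\ref{thm:kernel} in
Section~\ref{sec:kernel}, which depends only on Section~\ref{sec:prelim}.

The letters $C,c$ stand for positive constants depending at most on $N$, the
root system, $k$, $\beta$, $q$ and $C_{\rm RH}$. We write $A\sim A'$ for
$C^{-1}A\le A'\le CA$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Dunkl setting}
Let $R\subset\RN$ be a root system with $\|\alpha\|^2=2$ for $\alpha\in R$.
The reflections $\sigma_\alpha(\x)=\x-\langle\alpha,\x\rangle\alpha$ generate
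a finite group $G$. Given a $G$-invariant function $k:R\to[0,\infty)$, set
\[
 dw(\x)=\prod_{\alpha\in R}|\langle\alpha,\x\rangle|^{k(\alpha)}d\x,\qquad
 \NN=N+\sum_{\alpha\in R}k(\alpha),\qquad
 d(\x,\y)=\min_{\sigma\in G}\|\sigma(\x)-\y\|.
\]
The measure $dw$ is $G$-invariant, has the same null sets as Lebesgue
measure, and satisfies (see \cite[Section 3]{ADH})
\begin{equation}\label{eq:growth}
 w(B(\x,r_2))\le C(r_2/r_1)^{\NN}w(B(\x,r_1)),\qquad 0<r_1\le r_2.
\end{equation}
Consequently, for any fixed $c>0$ and $0\le b\le2$,
\begin{equation}\label{eq:int}
 \int_{\RN}\frac{e^{-c\,d(\x,\y)^2/t}}{W_t(\x,\y)}(1+\|\y\|)^b\,dw(\y)
 \le C(1+\|\x\|+\sqrt t)^b.
\end{equation}
Indeed, for $j\ge0$ the set $\{\y:d(\x,\y)<2^j\sqrt t\}$ has measure at most
$C2^{j\NN}w(B(\x,\sqrt t))$. On it we have
$w(B(\x,\sqrt t))\le C2^{j\NN}w(B(\y,\sqrt t))$ and
$\|\y\|\le\|\x\|+2^j\sqrt t$. Summing over dyadic annuli gives
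\eqref{eq:int}.

\subsection{The Dunkl Laplacian and its heat semigroup}
The Dunkl operators \cite{Dunkl},
\[
 T_jg(\x)=\partial_jg(\x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\,\alpha_j\,
 \frac{g(\x)-g(\sigma_\alpha(\x))}{\langle\alpha,\x\rangle},
\]
preserve $C_c^\infty(\RN)$ and are skew-symmetric with respect to $dw$. The
operator $\Delta_k=\sum_jT_j^2$ has the form
\begin{equation}\label{eq:laplacian}
 \Delta_kg=\Delta g+\sum_{\alpha\in R}k(\alpha)\delta_\alpha g,\qquad
 \delta_\alpha g(\x)=\frac{\partial_\alpha g(\x)}{\langle\alpha,\x\rangle}
 -\frac{g(\x)-g(\sigma_\alpha(\x))}{\langle\alpha,\x\rangle^2}.
\end{equation}
Its closure in $L^2(dw)$ generates the semigroup $H_t$. The kernel $h_t$ of
$H_t$ with respect to $dw$ is smooth, positive and symmetric, and $H_t1=1$
(see \cite{Rosler}). By \cite[Theorem 4.1]{ADH}, for multi-indices
$|\nu|\le2$,
\begin{equation}\label{eq:gauss}
 |\partial_\x^\nu h_t(\x,\y)|\le
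 \frac{C\,t^{-|\nu|/2}\,e^{-c\,d(\x,\y)^2/t}}
      {\max\{w(B(\x,\sqrt t)),w(B(\y,\sqrt t))\}}.
\end{equation}
The denominator is at least $W_t(\x,\y)$.

\subsection{The Dunkl--Schr\"odinger semigroup}
For $0\le V\in L^1_{\rm loc}(dw)$, the operator $\mathcal L$ is realized as
the nonnegative self-adjoint operator $L$ of the closed form
\[
 \mathbf Q(u,v)=\sum_{j=1}^N\int_{\RN}T_ju\,\overline{T_jv}\,dw
 +\int_{\RN}Vu\overline v\,dw.
\]
The form domain consists of the $u\in L^2(dw)$ for which $V^{1/2}u$ and the
weak derivatives $T_ju$ lie in $L^2(dw)$. The operators $K_t=e^{-tL}$ have
symmetric kernels with
\begin{equation}\label{eq:dom}
 0\le k_t(\x,\y)\le h_t(\x,\y).
\end{equation}
This follows from the product formula $K_tu=\lim_n(H_{t/n}e^{-tV/n})^nu$ of
\cite{Kato}. See also \cite[Theorem 4.8]{AH} for $V\in L^2_{\rm loc}(dw)$ and
\cite[Section 3]{DHGreen} for $V\in L^1_{\rm loc}(dw)$.

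We choose the version of $k_t$ in the usual way. For $s>2a>0$, the
factorization $K_s=K_aK_{s-2a}K_a$ gives, for almost every $(\x,\y)$,
\begin{equation}\label{eq:version}
 k_s(\x,\y)=\big\langle e^{-(s-2a)L}k_a(\cdot,\y),\,k_a(\cdot,\x)
 \big\rangle_{L^2(dw)}.
\end{equation}
The right-hand side is smooth in $s>2a$. Outside one null set of pairs
$(\x,\y)$, the identity holds for all rational $a$ and $s$. There we use it,
with rational $a$, to define $k_s$ for all $s>0$, and on the null set we put
$k_s=0$. Then $s\mapsto k_s(\x,\y)$ is smooth, and \eqref{eq:dom} holds for
all times by continuity.

Suppose that $(1+\|\cdot\|)^{-\beta}f\in L^\infty$ with $0<\beta<2$. By
\eqref{eq:int}, \eqref{eq:gauss} and \eqref{eq:dom}, the integrals $H_tf$ and
$K_tf$ converge absolutely and have the same order of growth. The semigroup
laws extend to such $f$ by dominated convergence. Moreover,
\begin{equation}\label{eq:initial}
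 K_tf\to f\quad\text{in }L^2_{\rm loc}(dw)\text{ as }t\to0^+.
\end{equation}
To see this on $B(0,r)$, apply strong continuity in $L^2(dw)$ to
$f\chi_{B(0,2r)}$. The rest of $f$ is supported at orbit distance at least
$r$ from $B(0,r)$, so by \eqref{eq:int} it contributes $O(e^{-cr^2/t})$.

\section{The reverse H\"older class and the critical radius}
\label{sec:radius}

Let $V\in{\rm RH}^q(dw)$ with $q>\max(1,\NN/2)$, and put
$\gamma=2-\NN/q\in(0,2)$. We need only the following weak form of Shen's
estimates \cite[Lemmas 1.2 and 1.4]{Shen}, whose full Dunkl versions are in
\cite{Hejna}.

\begin{lemma}\label{lem:radius}
We have $0<\rho<\infty$ and
\begin{equation}\label{eq:rho}
 \rho(\y)\le C\big(\rho(\x)+\|\x-\y\|\big),\qquad\x,\y\in\RN.
\end{equation}
If $B=B(\y,\rho(\y))$, $\x\in B$ and $0<s\le\rho(\y)^2$, then
\begin{equation}\label{eq:HV}
 H_s(V\chi_B)(\x)\le\frac Cs\Big(\frac{\sqrt s}{\rho(\y)}\Big)^\gamma.
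\end{equation}
\end{lemma}

\begin{proof}
Let $\x\in B(\y,r_2)$ and $0<r_1\le r_2$. Since
$B(\y,r_2)\subset B(\x,2r_2)$, the inequalities \eqref{eq:RH} and
\eqref{eq:growth} give
\begin{equation}\label{eq:Lq}
 r_1^2\Big(\frac1{w(B(\x,r_1))}\int_{B(\y,r_2)}V^q\,dw\Big)^{1/q}
 \le C_0\Big(\frac{r_1}{r_2}\Big)^\gamma\Phi(\y,r_2).
\end{equation}
If $B(\x,r_1)\subset B(\y,r_2)$, the left-hand side is at least
$\Phi(\x,r_1)$, by H\"older's inequality. Taking $\x=\y$, we see that
$\Phi(\y,r)\to0$ as $r\to0$ and, since $V\not\equiv0$, that
$\Phi(\y,r)\to\infty$ as $r\to\infty$. Thus $0<\rho(\y)<\infty$, and
$\Phi(\y,\rho(\y))\le1$ by continuity. From now on $r_2=\rho(\y)$.

Fix $\varepsilon\in(0,1/2]$ with $C_0\varepsilon^\gamma\le1$. If
$\rho(\y)>2\|\x-\y\|$, then $B(\x,\varepsilon\rho(\y))\subset B$. Hence
$\Phi(\x,\varepsilon\rho(\y))\le1$, and so
$\varepsilon\rho(\y)\le\rho(\x)$. This proves \eqref{eq:rho}.

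Finally, Jensen's inequality and \eqref{eq:gauss} yield
\[
 H_s(V\chi_B)(\x)\le\big(H_s(V^q\chi_B)(\x)\big)^{1/q}
 \le C\Big(\frac1{w(B(\x,\sqrt s))}\int_BV^q\,dw\Big)^{1/q},
\]
and \eqref{eq:HV} follows from \eqref{eq:Lq} with $r_1=\sqrt s$.
\end{proof}

\section{Equivalence of Lipschitz seminorms}\label{sec:rates}

\subsection{Functions with bounded Hessian}
We write $\|\nabla^2g\|_{L^\infty}
=\sup_{\|\xi\|=1}\|\partial_\xi^2g\|_{L^\infty}$.

\begin{lemma}\label{lem:taylor}
If $g\in C^\infty(\RN)$ has bounded second derivatives, then
\[
 \|\Delta_kg\|_{L^\infty}\le\NN\|\nabla^2g\|_{L^\infty},\qquad
 \|H_tg-g\|_{L^\infty}\le\NN t\|\nabla^2g\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
The vector $\sigma_\alpha(\x)-\x=-\langle\alpha,\x\rangle\alpha$ has squared
length $2\langle\alpha,\x\rangle^2$, and
\[
 \langle\alpha,\x\rangle^2\,\delta_\alpha g(\x)
 =g(\sigma_\alpha(\x))-g(\x)-\langle\nabla g(\x),\sigma_\alpha(\x)-\x\rangle
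\]
is a Taylor remainder. Hence $|\delta_\alpha g|\le\|\nabla^2g\|_{L^\infty}$,
and \eqref{eq:laplacian} gives the first inequality.

The second follows from the first and the identity
$H_tg-g=\int_0^tH_s\Delta_kg\,ds$, which holds for $g\in C_c^\infty(\RN)$. To
extend it, put $g_n=\eta(\cdot/n)g$, where $\eta\in C_c^\infty(\RN)$ equals
$1$ on $B(0,1)$. Since $g$ grows at most quadratically and $\nabla g$ at most
linearly, the Hessians of the $g_n$ are uniformly bounded, and therefore so
are the $\Delta_kg_n$. As $\Delta_kg_n=\Delta_kg$ on $B(0,n)$, the identity
passes to the limit by dominated convergence.
\end{proof}

Applying the lemma to $g(\y)=\|\x-\y\|^2$ at the point $\x$, and then
Jensen's inequality, we obtain a moment bound for the Euclidean distance:
\begin{equation}\label{eq:moment}
 \int_{\RN}h_t(\x,\y)\|\x-\y\|^\beta\,dw(\y)\le(2\NN t)^{\beta/2},
 \qquad0<\beta\le2.
\end{equation}

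\subsection{Rates of approximation and derivatives}

\begin{lemma}\label{lem:telescope}
Under the assumptions of Theorem~\ref{thm:rates}, for all $t>0$,
\[
 \|\nabla^2H_tf\|_{L^\infty}\le Ct^{\beta/2-1}[f]_H,\qquad
 \|\partial_tK_tf\|_{L^\infty}\le Ct^{\beta/2-1}[f]_K.
\]
\end{lemma}

\begin{proof}
Let $(S_t,P_t)$ be either $(H_t,\partial_\xi^2H_t)$ with $\|\xi\|=1$, or
$(K_t,\partial_tK_t)$. By \eqref{eq:gauss} or Theorem~\ref{thm:kernel}, we
may differentiate under the integral sign, and the kernel of $P_t$ is bounded
by $Ct^{-1}W_t^{-1}e^{-cd^2/t}$. By \eqref{eq:int}, the norm of $P_t$ on
$L^\infty$ is at most $C/t$, and $P_tf(\x)=O(t^{\beta/2-1})\to0$ as
$t\to\infty$ for each fixed $\x$. Differentiating the semigroup law gives
$P_{2t}f=P_tS_tf$. Therefore, almost everywhere,
\[
 P_tf=\sum_{j=0}^\infty\big(P_{2^jt}f-P_{2^{j+1}t}f\big)
     =\sum_{j=0}^\infty P_{2^jt}\big(f-S_{2^jt}f\big).
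\]
The $j$th term is bounded by $C(2^jt)^{\beta/2-1}[f]_S$. These bounds form a
convergent geometric series, because $\beta<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
(A) Fix an even $\varphi\in C_c^\infty(\RN)$ with $\int\varphi\,d\z=1$. Let
$r=\sqrt t$ and $\varphi_r=r^{-N}\varphi(\cdot/r)$, and let $g=f*\varphi_r$
be the ordinary convolution. For a unit vector $\xi$, the function
$\partial_\xi^2\varphi_r$ is even and has integral zero. Thus
\[
 g-f=\frac12\int_{\RN}\varphi_r(\z)\,D_\z f\,d\z,\qquad
 \partial_\xi^2g=\frac12\int_{\RN}\partial_\xi^2\varphi_r(\z)\,D_\z f\,d\z.
\]
It follows that $\|g-f\|_{L^\infty}\le Cr^\beta[f]_Z$ and
$\|\nabla^2g\|_{L^\infty}\le Cr^{\beta-2}[f]_Z$. By Lemma~\ref{lem:taylor},
\[
 \|H_tf-f\|_{L^\infty}\le2\|f-g\|_{L^\infty}+\NN t\|\nabla^2g\|_{L^\infty}
 \le Ct^{\beta/2}[f]_Z.
\]
Conversely, given $\z\ne0$, take $t=\|\z\|^2$. By Taylor's formula and
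Lemma~\ref{lem:telescope},
\[
 \|D_\z f\|_{L^\infty}
 \le4\|f-H_tf\|_{L^\infty}+\|\z\|^2\|\nabla^2H_tf\|_{L^\infty}
 \le C\|\z\|^\beta[f]_H.
\]

(B) Denote the supremum by $A$. Lemma~\ref{lem:telescope} says that
$A\le C[f]_K$. On the other hand, for $0<\varepsilon<t$,
\[
 \|K_tf-K_\varepsilon f\|_{L^\infty}\le A\int_\varepsilon^ts^{\beta/2-1}\,ds
 \le\frac2\beta At^{\beta/2}.
\]
Letting $\varepsilon\to0$ and using \eqref{eq:initial}, we get
$[f]_K\le2A/\beta$.
\end{proof}

\section{Proofs of Theorems \ref{thm:comparison} and \ref{thm:main}}
\label{sec:comparison}

In this section $V$, $q$ and $\beta$ are as in Theorem~\ref{thm:main}, so
$0<\beta\le\gamma<2$. If $fm^\beta\in L^\infty$, then
$(1+\|\cdot\|)^{-\beta}f\in L^\infty$, by \eqref{eq:rho} with $\x=0$. Hence
$H_tf$ and $K_tf$ are defined, and Theorem~\ref{thm:rates} applies to $f$.

The proof of the next lemma starts from the inequality \eqref{eq:cutoff},
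which also appears in \cite[Section 1.4]{HL1}. There it serves to derive a
necessary condition on the potential.

\begin{lemma}\label{lem:mass}
For every $t>0$ and almost every $\x\in\RN$,
\[
 1-K_t1(\x)\le C\big(\sqrt t/\rho(\x)\big)^\beta.
\]
\end{lemma}

\begin{proof}
Fix $\x_0\in\RN$, and put $r=\rho(\x_0)$, $B=B(\x_0,r)$ and
$B'=B(\x_0,r/2)$. Countably many such balls $B'$ cover $\RN$, and
$\rho\le Cr$ on $B'$ by \eqref{eq:rho}. So it suffices to show that
$1-K_t1\le C(\sqrt t/r)^\beta$ almost everywhere on $B'$. Since $K_t1\ge0$,
we may assume that $t\le r^2$.

Choose $\phi\in C_c^\infty(B)$ with $0\le\phi\le1$, $\phi=1$ on $B'$, and
$\|\nabla^2\phi\|_{L^\infty}\le Cr^{-2}$. As $k_t\ge0$,
\begin{equation}\label{eq:cutoff}
 1-K_t1\le\phi-K_t\phi\quad\text{on }B'.
\end{equation}
By Lemma~\ref{lem:taylor}, $-\Delta_k\phi+V\phi\le Cr^{-2}+V\chi_B$ on all of
$\RN$. Let $u\ge0$ be bounded and supported in $B'$. The function $\phi$ lies
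in the form domain, and $K_su$ lies in the domain of $L$ for $s>0$. Since
$0\le K_su\le H_su$, we have, with inner products in $L^2(dw)$,
\begin{align*}
 -\frac d{ds}\langle K_s\phi,u\rangle
 &=\mathbf Q(\phi,K_su)=\int_{\RN}(-\Delta_k\phi+V\phi)\,K_su\,dw\\
 &\le\int_{\RN}(Cr^{-2}+V\chi_B)\,H_su\,dw
  =\int_{B'}\big(Cr^{-2}+H_s(V\chi_B)\big)u\,dw.
\end{align*}
Now apply \eqref{eq:HV} and integrate over $0<s<t$. As $u$ is arbitrary,
almost everywhere on $B'$ we obtain
\[
 \phi-K_t\phi\le C\int_0^t\Big(\frac1{r^2}
   +\frac1s\Big(\frac{\sqrt s}r\Big)^\gamma\Big)ds
 \le C\Big(\frac{\sqrt t}r\Big)^\gamma
 \le C\Big(\frac{\sqrt t}r\Big)^\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $M=\|fm^\beta\|_{L^\infty}$. By \eqref{eq:rho}, we have
$|f(\y)|\le CM(\rho(\x)^\beta+\|\x-\y\|^\beta)$ for all $\x$ and almost every
$\y$. Since $0\le h_t-k_t\le h_t$ and $H_t1=1$,
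\begin{equation}\label{eq:reduction}
\begin{split}
 |H_tf(\x)-K_tf(\x)|
 &\le\int_{\RN}\big(h_t(\x,\y)-k_t(\x,\y)\big)|f(\y)|\,dw(\y)\\
 &\le CM\Big(\rho(\x)^\beta\big(1-K_t1(\x)\big)
    +\int_{\RN}h_t(\x,\y)\|\x-\y\|^\beta\,dw(\y)\Big).
\end{split}
\end{equation}
For almost every $\x$, both terms in the parentheses are at most
$Ct^{\beta/2}$, by Lemma~\ref{lem:mass} and \eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both norms contain the term $M=\|fm^\beta\|_{L^\infty}$, so we may assume
that it is finite. Theorem~\ref{thm:comparison} gives $[f]_H\le[f]_K+CM$ and
$[f]_K\le[f]_H+CM$. Together with Theorem~\ref{thm:rates}, this yields
\[
 \|f\|_{\Lambda^\beta_{\mathcal L,k}}\sim M+[f]_H\sim M+[f]_K
 \sim\|f\|_{\widetilde\Lambda^{\beta/2}_{\mathcal L,k}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:kernel}}\label{sec:kernel}

\begin{proof}
Fix $t>0$ and a pair $(\x,\y)$ outside the null set on which we put $k_s=0$.
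Write $F(s)=k_s(\x,\y)$, $W=W_t(\x,\y)$ and
$\theta=e^{-c\,d(\x,\y)^2/(4t)}\in(0,1]$, with $c$ as in \eqref{eq:gauss}. By
\eqref{eq:dom} and \eqref{eq:gauss},
\[
 0\le F(s)\le C\theta^2/W,\qquad t\le s\le2t.
\]
Choose a rational $a\in[t/8,t/4]$. By \eqref{eq:dom}, \eqref{eq:gauss} and
\eqref{eq:growth},
\[
 \|k_a(\cdot,\x)\|_{L^2(dw)}^2\le h_{2a}(\x,\x)\le C/w(B(\x,\sqrt t)),
\]
and likewise with $\y$ in place of $\x$. Differentiating \eqref{eq:version}
twice and using the spectral theorem, we get
\[
 |F''(s)|\le\frac CW\,\sup_{\lambda\ge0}\lambda^2e^{-\lambda t/2}
 \le\frac C{t^2W},\qquad t\le s\le2t.
\]
Taylor's formula with increment $\theta t$ now gives
\[
 \theta t\,|F'(t)|\le|F(t+\theta t)-F(t)|
   +\frac{\theta^2t^2}2\sup_{t\le s\le2t}|F''(s)|\le\frac{C\theta^2}W.
\]
Thus $|F'(t)|\le C\theta/(tW)$, which is the required bound.
\end{proof}

\end{document}
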